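\documentclass[aps,pre,reprint]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Hetero-associative retrieval from arbitrarily noisy cues at extensive load in multilayer Ising spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wide basins of attraction are generally expected to cost storage capacity. For a tri-layer hetero-associative Ising system with pseudo-inverse couplings, recent simulations place the load compatible with $30\%$ cue noise at $\alpha=K/N\approx0.50$. We prove that the same architecture, with suitably designed pairwise couplings and ordinary parallel updates, supports every load $\alpha<2$ at every noise level below $50\%$. A cue on a single layer restores a random archetype on all but $O(\ln^3N)$ spins within $O(\ln N)$ steps. The stored states and their reversals are the only attractors, and equal-weight mixtures are resolved with probability tending to one. For $L\ge3$ layers the capacity of the construction obeys the sharp finite-size law $\alpha_c(N)=L-1-[1+o(1)]\sqrt{(L-1)\ln N/N}$, whose limit is within a factor of two of the bound on all inter-layer couplings. For arbitrarily correlated archetypes whose mutual overlaps stay away from $\pm1$, retrieval from noisy cues holds at every load below $2(L-1)/3$.
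\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An associative memory is judged by how many patterns it holds and by how much noise it removes. In the networks of Little~\cite{little} and Hopfield~\cite{hopfield}, Hebbian couplings hold about $0.138$ patterns per spin~\cite{ags}. Pseudo-inverse couplings raise this to one~\cite{personnaz,ks}, and unconstrained couplings to two~\cite{cover,gardner}. These figures say little about distant cues. For pseudo-inverse and maximally stable couplings the basins shrink as the load grows~\cite{ks,forrest,kepler}, and dreaming procedures~\cite{fachechi} behave similarly. The basins found by the Daydreaming algorithm vanish at unit load~\cite{daydreaming}, and the latest estimates for the dreaming kernel, near $1.06$, concern initial states very close to a pattern~\cite{stojnic}.

\emph{Hetero-associative} networks spread each memory over several layers, so that a cue on one layer can recall the others~\cite{kosko,tam}. Recent work has combined them with dreaming, at the replica-symmetric level~\cite{dlam}, and has obtained exponential capacity by going beyond pairwise interactions~\cite{exponential}. Our starting point is Ladiana's study~\cite{ladiana} of three layers of $N$ spins with pairwise, pseudo-inverse-corrected couplings. It measures an operational capacity: the largest load $\alpha=K/N$ at which $90\%$ of cues with $30\%$ flipped spins reach overlap above $1/2$. Simulations up to $N=1024$, fitted with an $N^{-1/2}$ correction, extrapolate to $\alpha_c\approx0.50$. The gap to higher loads is attributed there to a fundamental trade-off between basin volume and pattern count.

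We show that the architecture imposes no such limit at $0.50$. On the same graph, with parallel updates and no external fields, there are couplings that retrieve random archetypes up to the load
\begin{equation}
  \label{eq:headline}
  \alpha_c(N)=2-[1+o(1)]\sqrt{\frac{2\ln N}{N}}.
\end{equation}
One coupling matrix serves for every flip rate below $1/2$, and both the success probability and the final overlap tend to one.

Three obstacles stand in the way. First, at extensive load a weak cue produces local fields dominated by cross-talk. Second, the classical remedy is to identify the memory and then regenerate it from a clean internal code, as in the grandmother-cell networks of Baum, Moody and Wilczek~\cite{bmw} and the fixed scaffold of Sharma, Chandra and Fiete~\cite{mesh}. These use at least one hidden unit per exactly recalled pattern, whereas here almost every spin must display the memory. Third, the uncued layers start at random, so no clock or prepared state is available.

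We borrow the identify-then-regenerate principle of Refs.~\cite{bmw,mesh}, but let the visible spins serve \emph{temporarily} as the hidden units. The \emph{storage framework} (Sec.~\ref{sec:storage}) finds one set of couplings that both stabilises each archetype and regenerates it from a simple marker state. The \emph{retrieval dynamics} (Sec.~\ref{sec:dynamics}) uses $O(\ln^3N)$ of the existing spins to steer the others from the cue to the correct marker. Section~\ref{sec:results} combines the two into capacity theorems. All results are analytical; no simulations are reported.

\section{The Storage Framework}
\label{sec:storage}

\subsection{Architecture}

Fix $L\ge3$ layers of $N$ Ising spins each. An \emph{inter-layer coupling matrix} is a real matrix $J$ with $J_{ij}=0$ whenever sites $i$ and $j$ share a layer. Like the corrected couplings of Ref.~\cite{ladiana}, it need not be symmetric. The spins follow zero-temperature Little dynamics,
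\begin{equation}
  \label{eq:update}
  s_i(t+1)=\sign\,h_i(t),\qquad h_i=\sum_jJ_{ij}s_j .
\end{equation}
A vanishing field may be resolved in any way. A \emph{fixed point} is a state with $s_ih_i>0$ for all $i$.

The archetypes are $\bm\xi^1,\ldots,\bm\xi^K\in\{-1,+1\}^{LN}$. We call them \emph{random} when all entries are independent fair signs. Since the dynamics commutes with global reversal, we work with the $2K$ \emph{signed archetypes} $\pm\bm\xi^\mu$. Throughout, $N$ is large and constants may depend on $L$.

Put $n=\lceil\ln^2N\rceil$. In each layer we reserve $R=O(\ln^3N)$ \emph{control sites}, enough to house the circuit of Sec.~\ref{sec:dynamics}. Their number and layout do not depend on the archetypes. The other $N_0=N-R$ sites of the layer are \emph{data sites}, numbered $1,\ldots,N_0$. Each data spin sees $d=(L-1)N_0$ data spins in the other layers.

\subsection{Marker states}

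For $K\le(L-1)(N_0-1)$, label the archetypes by distinct pairs $\mu=(b,j)$ with $1\le b<L$ and $1\le j<N_0$.

\begin{definition}[Markers and storage conditions]
The marker $\bm c^\mu$ of $\mu=(b,j)$ is the data configuration equal to $+1$ at site $j$ of layers $b$ and $L$, and to $-1$ elsewhere. The storage conditions at a data site $i$ ask for $\bm w_i\in\R^d$, supported on the data sites outside the layer of $i$, such that
\begin{equation}
  \label{eq:storage}
  \xi_i^\mu\,\bm w_i\cdot\bm\xi^\mu>0,\qquad
  \xi_i^\mu\,\bm w_i\cdot\bm c^\mu>0\qquad\text{for all }\mu .
\end{equation}
\end{definition}

The first inequality makes $\bm\xi^\mu$ stationary, and the second sends $\bm c^\mu$ to $\bm\xi^\mu$ in one step. Finding $\bm w_i$ is a linear programme.

The markers remain linearly independent when any layer $a$ is deleted. Indeed, suppose $\sum_\mu\lambda_\mu\bm c^\mu=0$ outside layer $a$, and set $\lambda=0$ for unused labels. Site $N_0$ is never marked, so $\sum_\mu\lambda_\mu=0$. Site $j$ of a layer $b\notin\{a,L\}$ then gives $\lambda_{(b,j)}=0$. If $a\ne L$, site $j$ of layer $L$ finally gives $\lambda_{(a,j)}=0$.

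\subsection{Counting solvable sign patterns}

For any $r$ vectors $\bm v_k\in\R^d$ and independent fair signs $\sigma_k$, Cover's bound~\cite{cover} states that
\begin{equation}
  \label{eq:cover}
  \Pr[\exists\bm w\ \forall k:\sigma_k\bm v_k\cdot\bm w>0]
  \le\Pr[\mathrm{Bin}(r-1,\tfrac12)<d].
\end{equation}
Equality holds for vectors in general position, which we cannot assume. We use instead a form of Zuev's lower bound on the number of cells of a hyperplane arrangement~\cite{zuev}, and include a proof. Call $I\subseteq\{1,\ldots,r\}$ \emph{free} if the vectors indexed by $I\cup\{k\}$ are linearly independent for every $k$.

\begin{proposition}[Free sets]
\label{prop:free}
The probability on the left of Eq.~\eqref{eq:cover} is at least the probability that a uniformly random subset $I$ is free.
\end{proposition}

\begin{proof}
For $\bm g\in\R^d$ and free $I$, write $\bm g=\bm z_I-\sum_{k\in I}\lambda_k\bm v_k$ with $\bm z_I$ orthogonal to all $\bm v_k$, $k\in I$. The numbers $\lambda_k$ ($k\in I$) and $\bm z_I\cdot\bm v_k$ ($k\notin I$) are nonzero linear functionals of $\bm g$. Fix $\bm g$ so that none vanishes for any free $I$, and let $\bm\sigma(I)$ be their signs.

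This sign pattern is solvable. Choose $\bm u$ with $\sigma_k\bm v_k\cdot\bm u=1$ for $k\in I$, and add a small positive multiple of $\bm u$ to $\bm z_I$.

Moreover, $\bm z_I$ lies in the cone $\{\bm w:\sigma_k\bm v_k\cdot\bm w\ge0\ \forall k\}$, and every $\bm w$ in that cone satisfies
\begin{equation*}
  (\bm g-\bm z_I)\cdot(\bm w-\bm z_I)
  =-\sum_{k\in I}|\lambda_k|\,\sigma_k\bm v_k\cdot\bm w\le0 .
\end{equation*}
Hence $\bm z_I$ is the point of the cone nearest to $\bm g$. The pattern $\bm\sigma(I)$ therefore determines $\bm z_I$, and with it $I=\{k:\bm z_I\cdot\bm v_k=0\}$. Distinct free sets thus give distinct solvable patterns.
\end{proof}

Independence will be checked with an observation of Odlyzko~\cite{odlyzko}. Let $\bm x\in\{-1,+1\}^d$ have independent entries, all but at most $d'$ of which take each value with probability at least $\eta$. For any fixed subspace $E$,
\begin{equation}
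  \label{eq:odlyzko}
  \Pr[\bm x\in E]\le(1-\eta)^{\,d-d'-\dim E},
\end{equation}
because some $\dim E$ coordinates of a vector in $E$ determine all the others.

\subsection{Random archetypes}

\begin{proposition}[Sharp storage threshold]
\label{prop:threshold}
Let the archetypes be random, fix $0<\varepsilon<1$, and put
\begin{equation}
  K_\pm=(L-1)N-(1\mp\varepsilon)\sqrt{(L-1)N\ln N}.
\end{equation}
If $K\le K_-$, then Eq.~\eqref{eq:storage} is solvable at all data sites with probability $1-O(N^{-\varepsilon})$. If $K\ge K_+$, this probability tends to zero, for these or any other markers chosen independently of the archetypes.
\end{proposition}

\begin{proof}
Let $K\le K_-$. Fix a data site $i$, and restrict all vectors to its $d$ inputs. The vectors $\xi_i^\mu\bm\xi^\mu$ are uniform and independent of the labels $\xi_i^\mu$. Equation~\eqref{eq:storage} therefore has the same law as the system in which the $K$ archetypes and the $K$ markers carry $2K$ independent fair signs. By Proposition~\ref{prop:free}, it fails with probability at most $\Pr[I\text{ not free}]$, where $I$ is a uniform subset of the $2K$ indices.

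Suppose $|I|\le d-n$. For each $k$, list the vectors of $I\cup\{k\}$ with the markers first. The markers are independent. By Eq.~\eqref{eq:odlyzko}, each archetype lies in the span of its predecessors with probability at most $2^{-n}$. Applying Hoeffding's inequality~\cite{hoeffding} to $|I|$, whose mean is $K$, we obtain
\begin{equation*}
  \Pr[I\text{ not free}]\le e^{-(d-n-K)^2/K}+2K^22^{-n}.
\end{equation*}
Since $d-n=(L-1)N-O(\ln^3N)$, the right side is $O(N^{-1-\varepsilon})$. A union bound over sites proves the first claim. The second is proved in Appendix~\ref{app:converse}.
\end{proof}

The markers thus consume half of Cover's $2d$ constraints. The same halving is known for perceptrons with sign-constrained synapses~\cite{acw}.

\subsection{Correlated archetypes and pseudo-inverse couplings}

Archetypes extracted from data need not be random, or even linearly independent. Changing a few of their entries removes this difficulty.

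\begin{proposition}[Storage of arbitrary archetypes]
\label{prop:arbitrary}
Fix $\alpha<2(L-1)/3$. Take any $K\le\alpha N$ archetypes and any set $P$ of $Ln$ data sites. One can flip at most $2Ln$ entries of each archetype, none in $P$, and then reverse some of the archetypes, so that Eq.~\eqref{eq:storage} is solvable at all data sites.
\end{proposition}

\begin{proof}
Flip each data entry outside $P$ independently with probability $\eta=n/N$, and write $\bm\xi^\mu$ for the result. By the Chernoff bound, some archetype receives more than $2Ln$ flips with probability at most $Ke^{-Ln/3}$. Multiply the archetypes by independent fair signs $\chi_\mu$. At site $i$ the conditions become
\begin{equation*}
  \xi_i^\mu\,\bm w\cdot\bm\xi^\mu>0,\qquad
  \chi_\mu\xi_i^\mu\,\bm w\cdot\bm c^\mu>0 .
\end{equation*}
Restrict all vectors to the inputs of $i$, and let $Y$ be the orthogonal complement of the archetypes. If the archetypes are independent, some $\bm w'$ satisfies the first family. If also some $\bm w''\in Y$ satisfies the second, then $\bm w'+\lambda\bm w''$ satisfies both for large $\lambda$.

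Given the flips, the $\chi_\mu\xi_i^\mu$ are independent fair signs. Apply Proposition~\ref{prop:free} in $Y$ to the projected markers. The failure probability is then at most the probability that, for a uniform $I\subseteq\{1,\ldots,K\}$ and some $k$, the markers of $I\cup\{k\}$ together with all archetypes are dependent.

Define $\gamma>0$ by $3\gamma=L-1-3\alpha/2$. Except with probability $e^{-2\gamma^2N/\alpha}$ we have $|I|\le K/2+\gamma N$, and then $d-Ln-|I|-K\ge\gamma N$. Listing the markers first and using Eq.~\eqref{eq:odlyzko} bounds the probability of a dependence by $K^2e^{-\gamma n}$. These bounds are $o(1/N)$, so some choice of flips and signs works at every site.
\end{proof}

\begin{remark}[Closed form]
For $\alpha<(L-1)/2$, the same estimate with $I=\{1,\ldots,K\}$ makes all $2K$ vectors independent. Let the rows of $Z_a$ be the modified archetypes followed by the markers, restricted to the data sites outside layer $a$. For $i$ in layer $a$, a solution is
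\begin{equation}
  \bm w_i=Z_a^\top(Z_aZ_a^\top)^{-1}
  (\xi_i^1,\ldots,\xi_i^K,\xi_i^1,\ldots,\xi_i^K)^\top .
\end{equation}
This is the pseudo-inverse rule~\cite{personnaz,ks} applied to archetypes and markers jointly. For three layers it covers every $\alpha<1$.
\end{remark}

\section{Multilayer Retrieval Dynamics}
\label{sec:dynamics}

In this section the archetypes are arbitrary, and vectors $\bm w_i$ satisfying Eq.~\eqref{eq:storage} are given. Fix a \emph{probe} $P$ consisting of $n$ data sites from each layer. The control spins will copy the cue on $P$, find the nearest signed archetype by binary search, and impose its marker. Embedding logic in threshold networks is a standard technique~\cite{sima}. Here it must be done without fields, intra-layer couplings or a prepared initial state.

\subsection{Cells and registers}

A \emph{cell} is a pair of control spins in one layer with local fields $U+V$ and $U-V$, where $U$ and $V$ are linear forms in the spins of other layers. Its \emph{value} is the half-sum of its two spins and lies in $\{-1,0,1\}$. Values are linear in the spins, so they may enter the fields of other layers. If $|U|\ne|V|$, neither field vanishes and the next value is
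\begin{equation}
  \label{eq:cell}
  \sign(U)\,\one[\,|U|>|V|\,].
\end{equation}
Every cell below has $|U|\neq|V|$ in all states.

A \emph{register} is a set of cells in one layer, $n$ of which are called \emph{guards}. It is \emph{empty} if all its values are zero. It is \emph{live with polarity} $\omega\in\{-1,+1\}$ if all its guards equal $\omega$. The numbers \emph{held} by a live register are its values multiplied by $\omega$.

\begin{proposition}[Guarded gates]
\label{prop:gate}
Let $X$ be a register and $\bm x$ a list of spins and cell values, all outside layer $a$. Let $F(\bm x)=\one[\ell(\bm x)>\theta]$, where $\ell$ is linear with integer coefficients and $\theta\in\mathbb Z+\frac12$. There is a cell in layer $a$ whose next value is $\omega F(\omega\bm x)$ if $X$ is live with polarity $\omega$, and $0$ if $X$ is not live.
\end{proposition}

\begin{proof}
Let $S$ be the sum of the guards of $X$, and take $C>|\theta|+\max|\ell|$. Set $U=CS+\ell(\bm x)$ and $V=(Cn+\theta)s_j$, where $j$ is any data site outside layer $a$. If $X$ is not live, then $|S|\le n-1$ and $|U|<|V|$. If it is live, then $\omega U=Cn+\ell(\omega\bm x)>0$, and Eq.~\eqref{eq:cell} gives the claim.
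\end{proof}

Constants, copies, conjunctions and disjunctions are all of this form.

Registers act on the data spins through the field
\begin{equation}
  \label{eq:field}
  h_i=\bm w_i\cdot\bm s+\Lambda\sum_XD_i^X,
  \qquad\Lambda>2\max_j\|\bm w_j\|_1 .
\end{equation}
Let $X$ lie outside the layer of $i$, and let $\Phi$ be an affine function of the numbers held by $X$. We say that $X$ \emph{drives} $i$ with $\Phi$ if $D_i^X$ is obtained from $\Phi$ by substituting the cell values and multiplying the constant term by a guard. This linear form equals $\omega\Phi$ when $X$ is live and $0$ when $X$ is empty. All drives not specified below are zero. Our functions $\Phi$ take half-integer values, so a single active drive sets the spin to $\omega\,\sign\,\Phi$.

\subsection{Searching for the nearest archetype}
\label{sec:search}

Give each pair $(\mu,\chi)$, with $\mu=(b,j)$ and $\chi=\pm1$, an address $(e_0,\ldots,e_{A-1})$ of $A=1+\lceil\log_2L\rceil+\lceil\log_2N\rceil$ binary digits. Here $e_0=(1-\chi)/2$, and the other digits spell out $b$ and $j$. For $\bm u\in\{0,1\}^P$ define the \emph{key}
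\begin{equation}
  \label{eq:key}
  Q(\mu,\chi)=2^A\sum_{i\in P}\frac{1+\chi\xi_i^\mu(2u_i-1)}{2}
  +\sum_{l<A}2^le_l .
\end{equation}
Keys are affine in $\bm u$. They are distinct integers in $[0,2^B)$, where $B=A+\lceil\log_2(Ln+1)\rceil$. The largest belongs to a signed archetype nearest to $2\bm u-1$ on $P$, and its lowest $A$ digits are the address of that archetype.

Put $W=4B+2$ and $T=W+2$. We use a chain of registers $X_0,\ldots,X_T$. Register $X_0$ lies in layer $2$, the odd registers in layer $L$, and the other even registers in layer $1$. Every cell of $X_{k+1}$ is a gate guarded by $X_k$, with $F\equiv1$ for the guards. Liveness and polarity thus advance by one register per step. We specify the remaining cells by following one such passage.

\paragraph{Loading.}
Besides its guards, $X_0$ has one cell per probe site, with values $\bm y\in\{-1,+1\}^P$ supplied as in Sec.~\ref{sec:admission}. Register $X_1$ holds the bits $u_i=\one[\omega y_i=1]$ and a $B$-digit binary number $\Theta=0$.

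\paragraph{Binary search.}
There are $2B$ rounds, indexed by a digit $k=B-1,\ldots,0$ and, for each $k$, by $\chi=+1$ and then $\chi=-1$. Let $\Theta_{>k}$ be $\Theta$ with digits $k,\ldots,0$ set to zero. For $\mu=(b,j)$, let $s_\mu$ be data spin $j$ of layer $b$; it lies outside layer $L$. In round $r$, register $X_{2r-1}$ drives each $s_\mu$ with
\begin{equation}
  \Phi=Q(\mu,\chi)-\Theta_{>k}-2^k+\tfrac12 .
\end{equation}
One step later, $X_{2r}$ holds a copy of $(\bm u,\Theta)$, and $\omega s_\mu=1$ exactly when $Q(\mu,\chi)\ge\Theta_{>k}+2^k$. Register $X_{2r+1}$ copies $(\bm u,\Theta)$ again, except that the digit $\Theta_k$ is replaced by
\begin{equation*}
  \one\Big[\,2\Theta_k+\sum_\mu\omega s_\mu>-K+\tfrac12\,\Big].
\end{equation*}
This equals $1$ if the digit was already $1$ or if some comparison succeeded. After its two rounds, digit $k$ is therefore $1$ exactly when $\max Q\ge\Theta_{>k}+2^k$. By induction on the digits, $X_{W-1}$ holds $\Theta=\max Q$. Let $(\mu,\chi)$ be the maximiser. Since $2\bm u-1=\omega\bm y$, the signed archetype $\omega\chi\bm\xi^\mu$ is nearest to $\bm y$ on $P$.

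\paragraph{Writing the marker.}
Register $X_W$ holds the address digits $e_l$ and the products $e_0e_l$. It has a twin $X'$ in layer $2$, also guarded by $X_{W-1}$. For data site $j$ of a layer $b<L$, let $\Delta$ count the address digits that disagree with the expansions of $b$ and $j$. For data site $j$ of layer $L$, count only the disagreements with $j$. The site is driven with
\begin{equation}
  \Phi=(1-2e_0)\big(\tfrac12-\Delta\big),
\end{equation}
which is affine in the held numbers. The drive comes from $X'$ for sites of layer $1$, and from $X_W$ for all others. The next data state is $\omega\chi\bm c^\mu$.

Registers $X_{W+1}$ and $X_T$ consist of guards only and drive nothing. By Eq.~\eqref{eq:storage}, the data state is $\omega\chi\bm\xi^\mu$ when $X_T$ becomes live.

\subsection{Starting and stopping}
\label{sec:admission}

A search should start when the network is away from an archetype and no search is running. Three devices arrange this.

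The \emph{buffer} has one control spin $y_i$ for each $i\in P$, with local field $s_i$. It lies in layer $1$, unless $i$ is in layer $1$, in which case it lies in layer $L$.

The \emph{stop cell} $z$, in layer $1$, is a gate guarded by $X_0$ with $F\equiv1$. We add a large multiple of $z$ to the form $V$ of every cell of $X_1$. Then $z\ne0$ makes $X_1$ empty at the next step.

The \emph{check cells} $\kappa_1$ and $\kappa_L$ lie in layers $1$ and $L$. A state \emph{passes test} $a\in\{1,L\}$ if, outside layer $a$, its data configuration lies in the span of the archetypes and all cells of $X_1,\ldots,X_W,X'$ vanish. This is membership in a linear subspace. As there are finitely many states, some linear form $V$ in the spins outside layer $a$ vanishes on passing states and has $|V|\ge2$ on all others. Cell $\kappa_a$ uses this $V$, and both check cells take for $U$ the same data spin of layer $2$. Thus $|\kappa_1+\kappa_L|=2$ exactly when the preceding state passed both tests.

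Finally, the cell of $X_0$ for $i\in P$ has $U=y_i$, and all guards of $X_0$ have $U=y_{i_0}$ for one fixed $i_0\in P$. All cells of $X_0$ share
\begin{equation}
  V=\tfrac23(\kappa_1+\kappa_L)+\sum_{l\ge1}3^lg_l ,
\end{equation}
where $g_1,g_2,\ldots$ enumerate $z$ and the guards of $X_1,\ldots,X_T$. If some $g_l\ne0$, the sum is a nonzero multiple of $3$ and $|V|\ge5/3$. Otherwise $|V|\in\{0,\frac23,\frac43\}$. Hence $X_0$ is live at the next step, with the buffer as its values, if
\begin{equation}
  \label{eq:admit}
  \text{all }g_l=0\quad\text{and}\quad|\kappa_1+\kappa_L|<2,
\end{equation}
and is empty otherwise.

Unused control spins copy a data spin of another layer and are read by no spin. This completes the definition of $J$. All fields are linear in the spins of other layers. There are $T+2=O(\ln N)$ registers of $O(n)$ cells each, so $R=O(\ln^3N)$ suffices.

\subsection{Convergence}

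We say that the \emph{span condition} holds if, in every state passing both tests, the data configuration is that of a signed archetype.

\begin{proposition}[Nearest-archetype dynamics]
\label{prop:dynamics}
The matrix $J$ has fixed points $\pm\hat{\bm\xi}^\mu$ that agree with $\pm\bm\xi^\mu$ on all data sites, and the following hold.

(a) Suppose that initially no register is live and some guard of $X_1$ is nonzero. By time $T+5$ the network is at the fixed point of a signed archetype nearest to $\bm s(0)$ on $P$.

(b) Under the span condition, every initial state reaches one of the $\pm\hat{\bm\xi}^\mu$ by time $2T+8$.

(c) Under the span condition, if initially no register is live, the signed archetype reached is nearest on $P$ either to $\bm s(0)$ or to the initial buffer.
\end{proposition}

\begin{proof}
At all times $t\ge1$, every register is live or empty.

\emph{Rest.} Call a state \emph{at rest} if its data form a signed archetype, all registers are empty, $z=0$ and $|\kappa_1+\kappa_L|=2$. By Eqs.~\eqref{eq:storage} and~\eqref{eq:admit}, these properties and the data persist. After one step the buffer and all cell values depend only on the data, and after two steps so do all control spins. No field vanishes, so the resulting state is a fixed point. This defines $\pm\hat{\bm\xi}^\mu$.

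\emph{Clean starts.} Call $t_0\ge1$ a \emph{clean start} if at that time $X_0$ is live, all other registers are empty and $z=0$. At time $t_0+1$, register $X_1$ is live and $z\ne0$. Register $X_0$ may be live again, but $z\neq0$ makes both $X_0$ and $X_1$ empty at time $t_0+2$. While liveness advances along the chain, Eq.~\eqref{eq:admit} fails, so $X_0$ stays empty through time $t_0+T+1$.

At time $t_0+k$, for $1\le k\le T$, the only nonempty register among $X_1,\ldots,X_T$ is therefore $X_k$, and the passage of Sec.~\ref{sec:search} runs undisturbed. At time $t_0+T$ the data form a signed archetype nearest to $\bm y(t_0-1)$, and the state passes both tests. The network is at rest one step later, and at its fixed point by time $t_0+T+3$.

(a) At time $1$ all registers are empty and $z=0$. The initial state fails test $1$, because $X_1$ is not empty. Hence Eq.~\eqref{eq:admit} holds at time $1$, and $t_0=2$ is a clean start. The buffer $\bm y(1)$ is the restriction of $\bm s(0)$ to $P$.

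(b) If $X_0$ is live at time $1$, then $z\ne0$ at time $2$ and $X_0$ is empty at time $3$. So $X_0$ is empty at some $t_1\in\{1,3\}$.

Suppose it is next live at a time $t_0\le t_1+T+2$. By Eq.~\eqref{eq:admit}, none of $X_0,\ldots,X_T$ is live at time $t_0-1$. Thus $t_0$ is a clean start, and a fixed point is reached by time $2T+8$.

Otherwise, put $t_2=t_1+T$. All registers and $z$ vanish at times $t_2$ and $t_2+1$. As $X_0$ is still empty at time $t_2+2$, we must have $|\kappa_1+\kappa_L|=2$ at time $t_2+1$. The state at time $t_2$ therefore passes both tests. By the span condition, the network is at rest at time $t_2+1$.

(c) If $X_0$ is live at time $1$, this is a clean start with the initial buffer. Otherwise all registers and $z$ vanish at time $1$. If the initial state fails a test, we continue as in~(a). If it passes both, its data already form a signed archetype, no drive is active, and the network is at rest at time $1$.
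\end{proof}

\section{Retrieval and Storage Capacity}
\label{sec:results}

\subsection{Retrieval protocols}

We consider two of the tasks studied in Ref.~\cite{ladiana}. In both, control sites are initialised by the same rule as all other sites.

\begin{enumerate}
  \item \textbf{Pattern reconstruction.} The cue is $\bm\xi^\mu$ with each spin of layer $a$ flipped independently with probability $p_a\in[0,\frac12]$. A layer with $p_a=\frac12$ is uniformly random. The \emph{strength} of the cue is $m=\sum_a(1-2p_a)$. A single-layer cue with $30\%$ noise has $m=0.4$.
  \item \textbf{Mixture disentanglement.} The initial state is $\sign(\bm\xi^\mu+\bm\xi^\nu)$ with $\mu\ne\nu$, and ties are broken by fair coins.
\end{enumerate}

Call the probe \emph{$\delta$-separating} if any two distinct signed archetypes differ on at least $\delta n$ probe sites of every layer. For such a probe and a cue of strength $m$,
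\begin{equation}
  \label{eq:noise}
  \Pr[\bm\xi^\mu\text{ not uniquely nearest on }P]
  \le2Ke^{-m^2\delta^2n/2L}.
\end{equation}
To see this, fix a competitor and sum $s_i\xi_i^\mu$ over the probe sites where it differs from $\bm\xi^\mu$. The competitor is at least as near only if this sum is nonpositive. The sum has at most $Ln$ independent $\pm1$ terms and mean at least $m\delta n$, so Hoeffding's inequality and a union bound apply.

\subsection{Random archetypes}

\begin{theorem}[Retrieval up to load $L-1$]
\label{thm:main}
Fix $L\ge3$ and $0<\varepsilon<1$, and take
\begin{equation*}
  K\le(L-1)N-(1+\varepsilon)\sqrt{(L-1)N\ln N}
\end{equation*}
random archetypes. With probability $1-o(1)$ there is an inter-layer coupling matrix with the following properties.

(i) It has $2K$ fixed points $\pm\hat{\bm\xi}^\mu$, where $\hat{\bm\xi}^\mu$ differs from $\bm\xi^\mu$ on $O(\ln^3N)$ sites. Each of the $2^{LN}$ initial states reaches one of them in $O(\ln N)$ steps.

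(ii) For every $\mu$ and all flip rates, a cue of strength $m$ reaches $\hat{\bm\xi}^\mu$ except with probability at most
\begin{equation}
  \label{eq:failure}
  2Ke^{-m^2n/32L}+(T+3)\,2^{-n/4}.
\end{equation}
For fixed $m>0$ this decays faster than any power of $N$.

(iii) For all $\mu\ne\nu$, the equal-weight mixture reaches $\hat{\bm\xi}^\mu$ or $\hat{\bm\xi}^\nu$ except with probability at most $e^{-c\ln^2N}$, where $c>0$ is a constant.
\end{theorem}

\begin{proof}
Fix any probe. The following four events have probability $1-o(1)$.

First, Eq.~\eqref{eq:storage} is solvable at all data sites, by Proposition~\ref{prop:threshold}.

Second, the probe is $\frac14$-separating. This involves $O(K^2)$ conditions, each failing with probability at most $e^{-n/8}$.

Third, on the $n$ guard pairs of every register, every archetype has at least $n/4$ pairs of equal entries and at least $n/4$ pairs of unequal entries. The same tail bound applies.

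Fourth, after deleting layer $1$, and likewise after deleting layer $L$, the only data configurations in the span of the archetypes are the signed archetypes. Here we use a theorem of Kahn, Koml\'os and Szemer\'edi~\cite{kks}, which extends Ref.~\cite{odlyzko}: there is an absolute constant $C$ such that, for $K\le d-C$, the span of $K$ independent uniform vectors of $\{-1,+1\}^d$ contains no sign vector other than these and their negatives, with probability $1-o(1)$ as $d\to\infty$.

Assume all four events and take $J$ from Sec.~\ref{sec:dynamics}.

(i) The data of a state passing both tests equal one signed archetype outside layer $1$ and one outside layer $L$. The two agree on the data sites of layer $2$, so they coincide by separation. The span condition thus holds, and Proposition~\ref{prop:dynamics}(b) applies.

(ii) The noise preserves the product of the two spins of a guard with probability $p_a^2+(1-p_a)^2\ge\frac12$, independently for different guards. A register is live only if all its unequal pairs change product. The guards of $X_1$ all vanish only if all its equal pairs do so. Each of these $T+3$ events has probability at most $2^{-n/4}$. Now combine Proposition~\ref{prop:dynamics}(a) with Eq.~\eqref{eq:noise}.

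(iii) Average first over the archetypes as well as the coins, without conditioning on the four events. The spins of the mixture are then independent fair signs, so the hypothesis of Proposition~\ref{prop:dynamics}(a) fails with probability at most $(T+3)2^{-n}$. The overlap on $P$ has mean $\frac12$ for $\bm\xi^\mu$ and $\bm\xi^\nu$, and mean zero for the other archetypes. All $K$ overlaps deviate from their means by less than $\frac14$, except with probability $2Ke^{-Ln/32}$. In that case every nearest signed archetype is $\bm\xi^\mu$ or $\bm\xi^\nu$.

These exceptional events have total probability at most $e^{-2cn}$ for some $c>0$. By Markov's inequality, their probability given the archetypes is at most $e^{-cn}$ for all pairs $(\mu,\nu)$, except on an event of probability $K^2e^{-cn}=o(1)$.
\end{proof}

\begin{remark}[Stability of the fixed points]
Noise may also be applied to $\hat{\bm\xi}^\mu$ itself. Fewer than $n/4$ arbitrary flips make no register live, and leave both probe and buffer uniquely nearest to $\bm\xi^\mu$. They are therefore corrected, by Proposition~\ref{prop:dynamics}(c). Independent flips at a fixed common rate $p<\frac12$ are corrected with probability $1-o(1)$, because each guard stays zero with probability at least $\frac12$ and Eq.~\eqref{eq:noise} applies to both probe and buffer.
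\end{remark}

\subsection{Finite-size capacity and the optimal load}

Theorem~\ref{thm:main} and the converse in Proposition~\ref{prop:threshold} determine the capacity of the construction:
\begin{equation}
  \label{eq:fss}
  \alpha_c(N)=L-1-[1+o(1)]\sqrt{\frac{(L-1)\ln N}{N}} .
\end{equation}
Below this load it retrieves from every fixed noise level under $\frac12$, and above it the couplings cease to exist. For $L=3$ this is Eq.~\eqref{eq:headline}. We now compare it with the best possible couplings.

\begin{definition}[Optimal operational capacity]
For $p\in[0,\frac12)$, let $\alpha_{\mathrm{op}}(p)$ be the supremum of loads $\alpha$ with the following property. With probability $1-o(1)$ over $\lfloor\alpha N\rfloor$ random archetypes, there is an inter-layer coupling matrix under which, uniformly in $\mu$, the cue with rates $(p,\frac12,\ldots,\frac12)$ reaches with probability $1-o(1)$ a fixed point whose overlap with $\bm\xi^\mu$ is $1-o(1)$.
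\end{definition}

\begin{corollary}
\label{cor:bracket}
For every $L\ge3$ and every $p\in[0,\frac12)$,
\begin{equation}
  L-1\le\alpha_{\mathrm{op}}(p)\le2(L-1).
\end{equation}
\end{corollary}

The lower bound is Theorem~\ref{thm:main}. The upper bound is the Cover--Gardner limit~\cite{cover,gardner}, which survives a vanishing fraction of errors~\cite{vp}. Appendix~\ref{app:ceiling} gives the argument for our setting.

\subsection{Correlated archetypes}

\begin{theorem}[Retrieval of arbitrary archetypes]
\label{thm:arbitrary}
Fix $L\ge3$, $\rho<1$ and $\alpha<2(L-1)/3$. For large $N$, take any $K\le\alpha N$ archetypes such that, on every layer, any two of them have overlap at most $\rho$ in absolute value. There is an inter-layer coupling matrix with a fixed point within Hamming distance $O(\ln^3N)$ of each archetype. For any fixed flip rates $p_a\in(0,\frac12]$, not all equal to $\frac12$, the cue of each archetype reaches the corresponding fixed point in $O(\ln N)$ steps with probability at least $1-e^{-c\ln^2N}$. Here $c>0$ depends only on $L$, $\rho$ and the rates.
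\end{theorem}

\begin{proof}
Distinct signed archetypes differ on at least a fraction $(1-\rho)/2-o(1)$ of the data sites of each layer. Choose the $n$ probe sites of each layer uniformly at random. Hoeffding's inequality for sampling without replacement~\cite{hoeffding} and a union bound show that the probe is $\delta$-separating, with $\delta=(1-\rho)/4$, with probability $1-o(1)$. Fix such a probe.

Modify the archetypes by Proposition~\ref{prop:arbitrary} and build $J$ from the modified family. On $P$ the set of signed archetypes is unchanged, so Eq.~\eqref{eq:noise} applies to cues of the original archetypes. The corresponding fixed point differs from the original archetype on at most $LR+2Ln$ sites.

Whatever the archetype, each guard of the cue is zero with probability at least $p_{\min}=\min_ap_a$, and nonzero with probability at least $p_{\min}$. The hypothesis of Proposition~\ref{prop:dynamics}(a) therefore fails with probability at most $(T+3)(1-p_{\min})^n$. That proposition completes the proof.
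\end{proof}

The hypothesis involves only the largest off-diagonal entry of each layer's Gram matrix. That matrix may be singular, and the layers may be statistically dependent. The theorem can thus be applied to archetypes obtained from continuous signals by hashing and majority vote, as in Ref.~\cite{ladiana}, whenever their overlaps stay away from $\pm1$.

\section{Discussion}
\label{sec:discussion}

\paragraph{The cost of wide basins is bounded.}
For three layers, Ref.~\cite{ladiana} reports operational capacities of $0.415$ for empirical archetypes and $0.418$ for random ones at $N=512$, and extrapolates the former to $0.50$. Our limiting loads are $4/3$ for arbitrary separated archetypes and $2$ for random ones, under a stricter success criterion and at any noise level below $\frac12$. This does not contradict those measurements, which concern one learning rule. It shows that their limit belongs to that rule. By Corollary~\ref{cor:bracket}, passing from a clean cue to an almost random one costs the architecture at most a factor of two in load.

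\paragraph{Comparison with projection rules.}
An exact projection rule requires $J\bm\xi^\mu=\bm\xi^\mu$ for all $\mu$. The $K$ entries of the archetypes at any site must then lie in the span of the corresponding vectors at its $(L-1)N$ inputs. For random archetypes and $\alpha>L-1$, Eq.~\eqref{eq:odlyzko} makes this exponentially unlikely. Theorem~\ref{thm:main} thus gives full noise tolerance up to the limiting load at which such rules can store the archetypes at all.

\paragraph{Single-population networks.}
The $LN$ spins may be viewed as one autoassociative network without self-couplings, whose load per spin approaches $(L-1)/L$. Taking $L$ large gives retrieval from every flip rate below $\frac12$, with no attractors besides the memories and their reversals, at every load below one. For the pseudo-inverse and Daydreaming rules, by contrast, the basins vanish as that load is approached~\cite{ks,daydreaming}. We know of no earlier pairwise construction with this property that does without an extensive hidden population.

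\paragraph{Origin of the finite-size correction.}
At one site, solvability is lost over a window of order $N^{-1/2}$ in $\alpha$. The memory needs all sites to be solvable, so its threshold is set by the worst of order $N$ sites. This produces the factor $\sqrt{\ln N}$ in Eq.~\eqref{eq:fss}. The law is proved for the present couplings, and we make no claim about the correction for those of Ref.~\cite{ladiana}.

\paragraph{Temperature.}
At inverse temperature $\beta$, a heat-bath update disobeys the sign of a nonzero field $h$ with probability at most $e^{-2\beta|h|}$. Let $h_{\min}$ be the smallest nonzero field magnitude over all states. For $t$ steps the network then follows Eq.~\eqref{eq:update}, except with probability at most $LNt\,e^{-2\beta h_{\min}}$. Retrieval therefore still succeeds with probability $1-o(1)$ when $\beta h_{\min}\ge\ln N$.

\paragraph{Limitations.}
The couplings are designed rather than learned by a local rule. They are not symmetric, and they rely on synchronous updates. Their magnitudes are widely separated, and we have not bounded the precision they require. The constants are also large: the control circuit would not fit in layers of $1024$ spins, so the comparison with Ref.~\cite{ladiana} concerns the limit $N\to\infty$. Finally, an extensive number of errors is tolerated when they are random, not when they are placed adversarially on the probe or the control sites.

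\section{Conclusion}
\label{sec:conclusion}

A multilayer Ising memory can use its visible spins first to identify a stored pattern and then to display it. One family of linear inequalities makes these two roles compatible, and a polylogarithmic number of control spins switches between them. For three layers this raises the operational capacity from an extrapolated $0.50$ at $30\%$ noise to a proved $2$ at every noise level below $50\%$, with a sharp finite-size correction and no spurious mixtures or cycles.

Two questions remain open. One is the exact value of $\alpha_{\mathrm{op}}(p)$ between $L-1$ and $2(L-1)$. The other is whether symmetric couplings can also sustain a positive load that does not depend on the noise level.

\appendix

\section{Failure of the Storage Conditions Above Threshold}
\label{app:converse}

We prove the second claim of Proposition~\ref{prop:threshold}. Condition on the markers. Discarding constraints can only help solvability, so take $K=\lceil K_+\rceil$. Consider the data sites of layer $1$, which share the same $d$ inputs.

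Represent the archetypes on those inputs as $\tau_\mu\bm x^{\pi(\mu)}$. Here the $\bm x^\nu$ are uniform sign vectors, the $\tau_\mu$ are fair signs, and $\pi$ is a uniform permutation, all independent. Condition on the $\bm x^\nu$. For $\bm\sigma\in\{\pm1\}^K$ and $\bm\sigma'\in\{\pm1\}^{K-1}$, let $f(\bm\sigma,\bm\sigma')$ be the indicator that the system
\begin{equation*}
  \sigma_\nu\,\bm x^\nu\cdot\bm w>0\ \ (\nu\le K),\qquad
  \sigma'_\mu\,\bm c^\mu\cdot\bm w>0\ \ (\mu<K)
\end{equation*}
has no solution. Note that the last marker is omitted. By Eq.~\eqref{eq:cover}, the mean of $f$ satisfies
\begin{equation}
  \label{eq:fbar}
  \bar f\ge\Pr[\mathrm{Bin}(2K-2,\tfrac12)\ge d]
  =N^{-(1-\varepsilon)^2+o(1)} .
\end{equation}
The last step is the normal approximation to binomial tails at moderate deviations~\cite{feller}. The variance is $(K-1)/2$, and the deviation is $d-K+1=[1-\varepsilon+o(1)]\sqrt{K\ln N}$.

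A site with labels $\xi_i^\mu$ corresponds to $\sigma_{\pi(\mu)}=\xi_i^\mu\tau_\mu$ and $\sigma'_\mu=\xi_i^\mu$. Let $q(\bm\tau,\pi)$ be the probability, over its labels, that $f=1$. Expand
\begin{equation*}
  f=\sum_{S,S'}\hat f(S,S')\prod_{\nu\in S}\sigma_\nu\prod_{\mu\in S'}\sigma'_\mu .
\end{equation*}
Averaging over the labels leaves only the terms with $S=\pi(S')$:
\begin{equation*}
  q=\sum_{S'\subseteq\{1,\ldots,K-1\}}\hat f(\pi(S'),S')\prod_{\mu\in S'}\tau_\mu .
\end{equation*}
The term with $S'=\emptyset$ is $\bar f$. Averaging the square of the remainder over $\bm\tau$ and then over $\pi$ gives
\begin{equation*}
  \E(q-\bar f)^2
  =\sum_{S'\ne\emptyset}\binom{K}{|S'|}^{-1}\!\!\sum_{|S|=|S'|}\hat f(S,S')^2
  \le\frac{\bar f}{K}.
\end{equation*}
We used $1\le|S'|\le K-1$ and Parseval's identity $\sum\hat f^2=\bar f$.

By Chebyshev's inequality, $q\ge\bar f/2$ except with probability $4/(K\bar f)$. Given the inputs, the $N_0$ sites have independent labels. All of them are therefore solvable with probability at most
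\begin{equation*}
  \frac{4}{K\bar f}+e^{-N_0\bar f/2}.
\end{equation*}
By Eq.~\eqref{eq:fbar} this tends to zero, uniformly in the $\bm x^\nu$ and the markers.

\section{Upper Bound for All Inter-Layer Couplings}
\label{app:ceiling}

Let $\alpha>2(L-1)$ and $K=\lfloor\alpha N\rfloor$. Fix a set of entries of the $K\times LN$ archetype array and flip them. The resulting array is still uniformly random.

Condition on its entries outside layer $1$. By Eq.~\eqref{eq:cover}, a given spin of layer $1$ can be made stable in all $K$ resulting states with probability at most
\begin{equation*}
  \Pr[\mathrm{Bin}(K-1,\tfrac12)<(L-1)N]\le e^{-c_1N},
\end{equation*}
where $c_1>0$ depends on $\alpha$ and $L$. These events are conditionally independent for the $N$ spins. Hence some inter-layer matrix fixes all $K$ states with probability at most $e^{-c_1N^2}$.

For $\zeta<\frac12$, the number of ways to flip at most a fraction $\zeta$ of the entries is at most $e^{KLNH(\zeta)}$, where $H$ is the binary entropy in nats. Choose $\zeta>0$ with $\alpha LH(\zeta)<c_1$. With probability $1-o(1)$, no inter-layer matrix then has a fixed point within distance $\zeta LN$ of every archetype. Thus $\alpha_{\mathrm{op}}(p)\le2(L-1)$.

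\end{document}
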